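# Greedy Grammar Compression Is Polynomially Far from Optimal

Claude

*Autonomous unpublished manuscript*

## Abstract

A natural way to compress a string is to find the repeated substring whose replacement saves the most, replace it by a new symbol, and iterate. This is the Greedy grammar compressor. How much larger than the smallest grammar can its output be?

For strings of length $N$, the published bounds on this ratio are $\Omega(\log N/\log\log N)$ and $O((N/\log N)^{2/3})$. We prove that the ratio is polynomial. It is at least $N^{1/12}$ in general and at least $N^{1/17}$ on binary strings, however ties are broken. The results are unconditional.

The proof builds on an idea from lower bounds for compressed linear algebra: a grammar can reuse one long string at many offsets almost for free. We force Greedy to cut that string differently at every offset.

## 1 Introduction

A grammar compressor represents a string by a context-free grammar that generates only that string. Algorithms that work directly on compressed data then run in time governed by the size of this grammar, so its quality matters beyond storage. Finding the smallest grammar is NP-hard, but $O(\log N)$-approximations are known [5, 10].

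Perhaps the most obvious heuristic is Greedy, due to Apostolico and Lonardi [3]. Each step replaces the substring that shrinks the current grammar the most. Greedy sees the whole input and can also revise rules that it made earlier, so one might hope that it stays close to the optimum.

**Main Question.** *Is the output of Greedy always within a polylogarithmic factor, or at least an $N^{o(1)}$ factor, of the smallest grammar?*

Charikar et al. [5] began the study of its approximation ratio. Bannai et al. [4] list the gap between their bounds as an open problem. Until this year, even a constant ratio had not been ruled out.

| Source | Bound on the ratio of Greedy |
|---|---|
| Charikar et al. [5] | $O((N/\log N)^{2/3})$, and at least $1.137$ |
| Hucke [8] | at least $1.348$ |
| Hucke [9] | $\Omega(\log N/\log\log N)$ |
| This paper | at least $N^{1/12}$ |

### 1.1 Our Results

The answer is negative. Let $g(S)$ be the size of the smallest grammar for $S$. Let $\mathrm{Gr}(S)$ be the smallest size that Greedy can output on $S$, over all ways of breaking ties.

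**General Alphabets.** Our main result is proved in Section 3.

**Theorem 1.1.** *For every sufficiently large $N$ there is a string $S$ of length at most $N$ with $\mathrm{Gr}(S)\ge N^{1/12}\,g(S)$.*

With the upper bound of [5], the approximation ratio of Greedy is therefore $N^{\Theta(1)}$. We do not determine the exponent.

**Binary Strings.** In Section 4 we show that the large alphabet is not needed.

**Theorem 1.2.** *For every sufficiently large $N$ there is a binary string $S$ of length at most $N$ with $\mathrm{Gr}(S)\ge N^{1/17}\,g(S)$.*

**Technical Remarks.** Our starting point is the work of Abboud, Backurs, Bringmann and Künnemann [1]. They encode a sumset $A+B$ by placing one nonterminal for $B$ at every offset in $A$. The grammar pays for $|A|+|B|$ items, while the string exposes $|A||B|$ combinations. They also show that a product of compressible matrices can be incompressible, by counting its distinct substrings. We combine these two ideas, and need no hardness assumption. (The 3SUM conjecture used in [1] has since been refuted [2].)

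Our input contains many shared strings, each started at $2^k$ offsets. Auxiliary text makes Greedy replace a chain of overlapping substrings from left to right. An occurrence then receives either the odd or the even members of the chain, depending on where it starts. After $k$ such stages, all $2^k$ offsets are parsed differently.

The difficulty is that the auxiliary text for later stages also contains members of earlier chains. If it contained two overlapping members, replacing the first would lower the count of the second. Compensating for this would multiply the input length by the chain length in every stage. We avoid the loss by arranging the chains from coarse to fine, as in a Cantor set. Each stage then costs only a constant factor.

### 1.2 Other Related Works

The ratios of LZ78 and Bisection are known to be $\Theta((N/\log N)^{2/3})$ and $\Theta(\sqrt{N/\log N})$ [4, 5]. The lower bound for Bisection also uses shifted copies of one word. There the cutting grid is built into the algorithm, whereas we must make Greedy create one. Steering a compressor with many separated copies of chosen words is a familiar device; see for example [7]. Our separator sequence is a simple Toeplitz word with small repetition exponent, a topic that goes back to Dejean [6].

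## 2 Preliminaries

The size of a grammar is the total length of its right-hand sides.

**The Algorithm.** Greedy starts with a single rule whose right-hand side is $S$. For a string $\gamma$ of length at least 2, let $f(\gamma)$ be its largest number of non-overlapping occurrences in the current right-hand sides. Define
$$\mathrm{gain}(\gamma)=(f(\gamma)-1)(|\gamma|-1).$$
While some string has $f(\gamma)\ge2$, Greedy picks one of largest gain. It replaces the occurrences from left to right by a new nonterminal, and adds a rule for that nonterminal. The size drops by $\mathrm{gain}(\gamma)-1$.

The definition in [5] also requires that no longer string occurs as often as $\gamma$. This is automatic for a string of largest gain.

**Lemma 2.1** ([5, Lemma 3]). *A string generated by a grammar of size $n$ has at most $n\ell$ distinct substrings of length $\ell$.*

**Boosters.** To make Greedy pick a string $P$, we repeat it many times. Plain repetition would give powers of $P$ a large gain, so we separate the copies. The next two facts are proved in Appendix A.

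**Proposition 2.2.** *There is an infinite word $z_1z_2\cdots$ over an alphabet of $2^{14}$ "separators" with the following property. For a nonempty separator-free string $P$ and $w\ge1$, define the booster*
$$B(P,w)=z_1\,P\,z_2\,P\cdots z_w\,P\,z_{w+1}.$$

1. *Given a nonterminal for $P$, the booster can be generated with additional size $O(1+\log w)$.*
2. *Counting occurrences within $B(P,w)$, every string containing a separator has gain at most $w(|P|+1)/16$.*

**Observation 2.3.** *Suppose that, during a run of Greedy, the start rule has a suffix $Y$ such that no pair of adjacent symbols occurs both in $Y$ and in the rest of the grammar. Suppose also that the pair straddling the left end of $Y$ occurs only once. Then the output has size at least $\mathrm{Gr}(Y)$.*

## 3 General Alphabets

For every large even $k$ we construct a string $S$ over $O(6^k)$ letters with
$$|S|=O(2592^k),\qquad g(S)=O(6^k k),\qquad \mathrm{Gr}(S)=\Omega(12^k/k^2).\tag{1}$$
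The ratio is then $\Omega(2^k/k^3)$. Since $2592<2^{12}$, Theorem 1.1 follows by taking the largest even $k$ for which the length bound is at most $N$.

### 3.1 The Construction

**Cells.** Put $c=2^k$, $D=3^{k+1}$ and $u_j=3^{k-j}$. The *positions* are $1,\dots,cD-1$. For $0\le j\le k$, a *depth-$j$ cell* is an open interval $(x,x+3u_j)\subseteq(0,cD)$ with $x$ a multiple of $3u_j$. The depth-0 cells are called *blocks* and are numbered $0,\dots,c-1$.

For $j<k$, removing $x+u_j$ and $x+2u_j$ splits a depth-$j$ cell into three cells of depth $j+1$. Every cell has a *type* in $\{\mathsf m,\mathsf o\}^j$. Blocks have the empty type. If a cell has type $b$, its middle third has type $b\mathsf m$ and its two outer thirds have type $b\mathsf o$.

**Pieces.** Assign a bit to each block. The letter at a position $p$ inside a block is the pair ($p$, the bit of that block). The letter at a position between two blocks records the position and both bits. A *piece* is the string written on a closed interval of positions, under some assignment of bits.

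**Targets.** Let $0\le j<k$ and $u=u_j$. Take a depth-$j$ cell $(x,x+3u)$, and let $(x',x'+3u)$ be the next depth-$j$ cell of the same type, if there is one. They define
$$\text{a short interval }[x+u,\ x+2u]\qquad\text{and a long interval }[x+2u,\ x'+u].$$
A *target* is a piece on one of these intervals. It has *stage* $j$, and its type is that of the cell.

For a fixed type, the intervals form a chain: short, long, short, and so on. Neighbors in the chain share exactly one position, and other pairs are disjoint. Every block contains cells of every type. Hence an interval meets at most two blocks and carries at most four targets. There are $O(6^k)$ targets in total.

**Records.** Let $r=\lceil k\log_2 3\rceil$. For each $b\in\{\mathsf m,\mathsf o\}^k$, fix an offset $\varphi_b$ in block 0 that lies in a depth-$k$ cell of type $b$. For $v\in\{0,1\}^r$, give block $i$ the bit $v_{i\bmod r}$. The *record* $(b,v)$ is the piece on $[\varphi_b,\ \varphi_b+(c-1)D]$. It has stage $k$ and type $b$. There are $O(6^k)$ records.

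**The Planned Parse.** Let $Q$ be a target or record of stage greater than $j$, and let $b$ be the length-$j$ prefix of its type. Consider the stage-$j$ intervals of type $b$.

- If the type of $Q$ continues with $\mathsf m$, then $Q$ *takes* the long intervals and *skips* the short ones.
- If it continues with $\mathsf o$, then $Q$ takes the short intervals and skips the long ones.

The taken intervals are pairwise disjoint. They avoid the depth-$(j+1)$ cells whose type is a prefix of the type of $Q$, and both endpoints of $Q$ lie in such cells. So each taken interval is either contained in $Q$ or disjoint from it.

Give every target its own nonterminal. The *0-form* of $Q$ is $Q$ itself. Its *$(j+1)$-form* arises from its $j$-form by replacing each taken stage-$j$ target inside $Q$ by the corresponding nonterminal.

By induction, the $j$-form consists of the letters of $Q$ in depth-$j$ cells of type $b$, with one symbol, a *bridge*, between consecutive cells. A bridge depends only on the two cells and the bits of their blocks, and it determines those bits. In particular, the $j$-form of a stage-$j$ target has length $u_j+1$ if it is short, and $2u_j+1$ if it is long.

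Every symbol determines the positions that it covers. So no symbol occurs twice in a form.

**Lemma 3.1.** *Replace the $j$-forms of the stage-$j$ targets one at a time, wherever they occur, in order of left endpoints. In a target or record $Q$ of later stage, only taken targets get replaced, and the $j$-form of $Q$ becomes its $(j+1)$-form. The $j$-form of a stage-$j$ target is affected only by its own replacement.*

*Proof.* Targets of a type other than $b$ contain letters absent from the $j$-form of $Q$.

Consider a skipped interval inside $Q$. Its predecessor in the chain exists. Indeed, the only interval without one is the first short interval, and if $Q$ skips short intervals then it starts inside a middle third, after that interval begins. The predecessor is taken and meets $Q$, so it lies inside $Q$. Its replacement comes earlier and consumes the shared letter. Thus no skipped target is replaced.

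The taken intervals are disjoint, so all those inside $Q$ are replaced. The last claim holds because distinct intervals of one type share at most one position. ∎

The next lemma is the reason for using thirds.

**Lemma 3.2.** *Let $Q$ be a target of stage $j'>j$, and put $u=u_j$. Let $Z$ be a depth-$(j+1)$ cell whose type is a prefix of the type of $Q$. Then $Q$ contains at most $2u/3$ of the $u-1$ positions of $Z$. Consequently, $Q$ contains no skipped stage-$j$ interval, and its $j$-form has length at most $10u/3+1$.*

*Proof.* Here $u\ge9$. A short $Q$ has at most $u/3+1\le2u/3$ positions.

A long $Q$ contains no midpoint of a depth-$j'$ cell of its type. Within any cell whose type is a prefix of that type, these midpoints form a nonempty set that is symmetric about the center of the cell.

- Suppose $j'=j+1$, or the type continues with $\mathsf m$. The midpoints in $Z$ then lie in its middle third, so a subinterval of $Z$ that avoids them has length at most $u/2$.
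- Otherwise, both closed halves of each outer third of $Z$ contain a midpoint. An avoiding subinterval then has length at most $u/6+u/3+u/6$.

This proves the first claim. A skipped interval contains a whole cell $Z$ of this kind, so it is not inside $Q$.

Finally, the endpoints of $Q$ lie in equal or consecutive cells $Z$. Between two consecutive ones, the $j$-form has a bridge or a taken target, that is, at most $2u+1$ symbols. ∎

**Weights.** Let $R=O(6^k)$ be the total number of targets and records. Put
$$\Delta=R+1,\qquad F_j=12^{k-j}\,\Delta cD.$$
For a stage-$j$ target $P$ with left endpoint $p$, define its *priority* and *quota* by
$$E(P)=F_j+\Delta(cD-p),\qquad q(P)=\begin{cases}E(P)+1&\text{if $P$ is long,}\\ 2E(P)+1&\text{if $P$ is short.}\end{cases}$$
If the $j$-form of $P$ occurs $q(P)$ times, its gain is exactly $2u_jE(P)$. Note also that $E(P)+1\le\frac{13}{12}F_j$.

Going from the last stage to the first, set
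$$w(P)=q(P)-\sum_Q w(Q),$$
where $Q$ ranges over the later-stage targets that contain $P$ and take its interval.

**Lemma 3.3.** *All weights are positive. Moreover, fix a letter in a depth-$j$ cell of type $b$, and a position adjacent to it. Consider the targets of stage greater than $j$ that contain both and whose type starts with $b$. Their total weight is at most $\frac{13}{30}F_j$.*

*Proof.* We use downward induction on $j$. At stage $j'>j$ there are $2^{j'-j}$ relevant types. For each type, at most one interval contains both positions. The fixed letter determines one bit, which leaves one short target or at most two long ones. Their weights sum to at most $\frac{13}{6}F_{j'}$. The total is therefore at most
$$\tfrac{13}{6}F_j\sum_{i\ge1}(2/12)^i=\tfrac{13}{30}F_j.$$
Applying this to the first two positions of a stage-$j$ target $P$ gives $w(P)\ge q(P)-\frac{13}{30}F_j>0$. ∎

**The String.** The string $S$ is the concatenation of all records and of the boosters $B(P,w(P))$ for all targets $P$. Each booster uses its own copy of the separator alphabet. Consecutive parts are divided by delimiter letters that occur only once.

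### 3.2 Greedy Follows the Plan

Once a target has been replaced, we call its booster *spent*. Every two adjacent symbols in a spent booster include one of its private separators, or a nonterminal derived from one. The same holds for the rules later made from it. Steps on such strings do not affect any other count, so we ignore them.

**Lemma 3.4.** *Apart from the ignored steps, Greedy begins by replacing all targets, stage by stage, and within each stage in order of left endpoints.*

*Proof.* Suppose that the plan has been followed so far, and the current stage is $j$. Let $P$ be an unreplaced stage-$j$ target with smallest left endpoint. Write $u=u_j$ and $E=E(P)$.

By Lemma 3.1, the $j$-form of $P$ is still intact in every later-stage target that contains and takes it. So it occurs at least $q(P)$ times, and its gain is at least $2uE$.

Let $\gamma$ be any string that is not ignored and is not the $j$-form of an unreplaced target on the same interval as $P$. We show that $\mathrm{gain}(\gamma)<2uE$.

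*Strings with a delimiter or separator.* A string containing a delimiter occurs only once. Every unspent booster has weight at most $3E$. By Lemma 3.2, the string that it currently repeats has length at most $4u-1$. So Proposition 2.2 bounds the gain of a string containing its separators by $12uE/16$.

*Counting the other strings.* From now on, $\gamma$ has no delimiter or separator. It occurs at most once in each record and in each rule made for a target. These contribute at most $R$ occurrences.

Suppose $\gamma$ occurs in a later-stage booster. Of any two adjacent symbols there, one is a letter of a depth-$j$ cell, so Lemma 3.3 applies. Hence the records, the rules and the later-stage boosters together contribute at most
$$R+\tfrac{13}{30}F_j\le0.45E\tag{2}$$
occurrences.

*Case 1: $\gamma$ occurs in no unspent stage-$j$ booster.* If it occurs in no later-stage booster either, its gain is at most $R\cdot cD<E$. Otherwise $|\gamma|-1\le10u/3$ by Lemma 3.2. Then (2) bounds its gain by $1.5uE$.

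In the remaining cases, $\gamma$ lies in the $j$-form of an unreplaced stage-$j$ target $P'$, so $E(P')\le E$. The string $\gamma$ determines the interval of $P'$. It also determines all the bits of $P'$, with one possible exception: if $P'$ is long and $\gamma$ avoids its bridge, then two targets on this interval may contain $\gamma$. In that situation $|\gamma|\le u$.

*Case 2: every later-stage target whose current form contains $\gamma$ takes the interval of $P'$.* Each such target contains the whole interval. By the definition of the weights, $f(\gamma)$ is at most $R$ plus the quotas of the one or two stage-$j$ targets that contain $\gamma$.

If $\gamma$ is the entire $j$-form of $P'$, then $P'$ starts to the right of $P$. So $E(P')\le E-\Delta$, and
$$\mathrm{gain}(\gamma)\le2u\,(E(P')+R)<2uE.$$
If $\gamma$ is a proper substring, its gain is at most
$$\max\{(E+R)(2u-1),\ (2E+R+1)(u-1)\}.$$
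This is less than $2uE$, because $2u\Delta<E$.

*Case 3: some later-stage target whose current form contains $\gamma$ skips the interval of $P'$.* A short $P'$ consists of a letter, a depth-$(j+1)$ cell and a letter. A long $P'$ consists of a letter, such a cell, a bridge, another such cell and a letter. By Lemma 3.2, $\gamma$ contains at most $2u/3$ positions of each of these cells, and so contains none of them entirely.

If $\gamma$ contains a bridge, then $|\gamma|-1\le4u/3$. Stage-$j$ boosters contribute at most $E+1$ occurrences. By (2),
$$\mathrm{gain}(\gamma)\le\tfrac43u\cdot1.45E<2uE.$$
Otherwise $|\gamma|-1\le2u/3$, and stage-$j$ boosters contribute at most $2E+2$ occurrences. Then
$$\mathrm{gain}(\gamma)\le\tfrac23u\,(2.45E+1)<2uE.$$

So the next step that is not ignored follows the plan. ∎

### 3.3 Comparing the Two Grammars

It remains to prove (1).

**Length.** For each stage $j$ and each of its $2^j$ types, the intervals have total length $O(cD)$ and weights $O(F_j)$. The records have total length $O(36^k)$. Since $F_0=O(432^k)$,
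$$|S|=O\Big(36^k+cD\sum_j2^jF_j\Big)=O(2592^k).$$

**A Small Grammar.** Create a nonterminal for each cell and each value of its bit, at total size $O(6^k)$. Every target is a concatenation of $O(k)$ cells and single letters. Its booster costs another $O(k)$ by Proposition 2.2.

For each $v$, create one nonterminal for the piece on $[D,(c-1)D]$. These have total size $O(2^rc)=O(6^k)$. All $2^k$ records with this $v$ reuse that nonterminal, and each adds $O(k)$ symbols at its ends. Thus $g(S)=O(6^kk)$.

**The Grammar of Greedy.** By Lemmas 3.1 and 3.4, at some moment the start rule contains the $k$-forms of all records. Call its right-hand side at that moment $S^*$. If we regard the symbols of $S^*$ as terminals, the final start rule and the rules made afterwards generate $S^*$. So the output has size at least $g(S^*)$.

At least $2^k/(k+1)$ types contain exactly $k/2$ letters $\mathsf o$. For each such type, a block has $t=2^{k/2}$ depth-$k$ cells of that type. A cell has two letters, so each block accounts for $3t$ symbols of the $k$-form, counting bridges.

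Let $\ell=3t(r+1)$. Each record of such a type has at least $3t(c-r-2)$ windows of length $\ell$. A window determines:

- its position, through its first symbol;
- the type $b$, through any letter of a depth-$k$ cell;
- the vector $v$, because it contains letters from $r$ consecutive blocks.

All these windows are therefore distinct. Lemma 2.1 gives
$$\mathrm{Gr}(S)\ \ge\ \frac{2^k}{k+1}\cdot2^r\cdot\frac{3t(c-r-2)}{3t(r+1)}\ =\ \Omega(12^k/k^2).$$
This completes the proof of Theorem 1.1. ∎

## 4 Binary Strings

We encode the letters so that Greedy begins by undoing the encoding. Two lemmas suffice, and both are proved in Appendix B. The first takes a square root of the alphabet size.

**Lemma 4.1.** *For every string $S$ of length $N\ge2$ with $\sigma$ distinct letters, there is a string $S'$ over $O(\sqrt\sigma)$ letters such that*
$$|S'|=O(\sigma N),\qquad g(S')\le g(S)+O(\sigma\log N),\qquad\mathrm{Gr}(S')\ge\mathrm{Gr}(S).$$

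The second passes from a fixed alphabet to bits.

**Lemma 4.2.** *For every fixed alphabet and every sufficiently long string $S$ over it, there is a binary string $S'$ such that*
$$|S'|=O(|S|),\qquad g(S')\le g(S)+O(\log|S|),\qquad\mathrm{Gr}(S')\ge\mathrm{Gr}(S).$$

*Proof of Theorem 1.2.* Start with the string of (1), which has $\sigma=O(6^k)$ letters. After $i$ applications of Lemma 4.1, the alphabet has size $O(\sigma^{2^{-i}})$. It is therefore of constant size after $\lceil\log_2\log_2\sigma\rceil$ applications.

In total, the length grows by a factor $\sigma^2(\log\sigma)^{O(1)}$, and $g$ grows by an additive $O(\sigma k)$. Now apply Lemma 4.2. The resulting binary string has length at most $93312^k\,k^{O(1)}$ and ratio $\Omega(2^k/k^3)$. Since $93312<2^{17}$, the theorem follows. ∎

## Broader Impact

This work is theoretical. It shows that an application needing a worst-case guarantee on grammar size cannot rely on Greedy alone. Our inputs are highly structured and the constants are large, so the results make no prediction about typical data.

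## A Further Preliminaries

*Proof of Proposition 2.2.* Let $\mathrm{odd}(i)$ be the largest odd divisor of $i$, and put
$$z_i=(i\bmod128,\ \mathrm{odd}(i)\bmod128).$$

For item 1, let $C_{t,j}$ consist of $2^t$ copies of $P$, interleaved with the separators whose indices lie strictly between $j2^t$ and $(j+1)2^t$. Then
$$C_{0,j}=P,\qquad C_{t+1,j}=C_{t,2j}\;z_{(2j+1)2^t}\;C_{t,2j+1}.$$
By induction, $C_{t,j}$ depends only on $t$ and $j\bmod128$. So a constant number of rules per level suffices. The booster is a concatenation of $O(1+\log w)$ such strings and separators.

For item 2, suppose a length-$h$ substring of $z$ occurs twice, at distance $d\ge1$. The first coordinates show that $d=2^ad'$ with $d'$ odd and $a\ge7$.

If $h\ge2^{a-5}$, the first occurrence contains an index $i$ that is an odd multiple of $2^{a-6}$. Then $\mathrm{odd}(i+d)=\mathrm{odd}(i)+64d'$, so $z_{i+d}\ne z_i$, a contradiction. Hence $d>32h$.

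A substring of the booster with $h\ge1$ separators therefore occurs at most $1+w/(32h)$ times. Its length is at most $2h(|P|+1)$. So its gain is at most $w(|P|+1)/16$. ∎

*Proof of Observation 2.3.* Every repeated string occurs only in $Y$ or only in the rest of the grammar. Assign each new rule to the part from which it was made. A pair of adjacent symbols determines the original pair at its junction, so both hypotheses persist.

A step in the part of $Y$ has the largest gain in that part, and no repeat remains when Greedy stops. These steps therefore form a complete run of Greedy on $Y$. ∎

## B Binary Strings

### B.1 Proof of Lemma 4.1

Let $d=\lceil\sqrt\sigma\rceil$, and name the letters by pairs $(i,j)\in\mathbb Z_d^2$. Encode $(i,j)$ by the codeword $x_iy_j$. Put $w=4(N+d^2)$, and take $d$ disjoint copies of the separator alphabet.

For each pair $(i,j)$, form $B(x_iy_j,w)$ using copy number $i+j\bmod d$. The string $S'$ consists of these boosters joined by a letter $\#$, then a letter $\diamond$ that is used once, and then the encoding of $S$. The bounds on the alphabet, the length and the grammar size follow from Proposition 2.2.

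Suppose that so far Greedy has replaced only codewords. A codeword that has not been replaced has gain at least $w-1$. We bound the gain of every other repeated string. Note that a separator together with an adjacent $x_i$, $y_j$ or new nonterminal identifies its booster.

- A repeated string containing $\#$ cannot identify a booster, so it has length at most 3. Its gain is at most $2d^2$.
- Any other repeated string containing a separator occurs in just one booster. Its gain is at most $3w/16$.
- Every remaining repeated string occurs only in the encoding of $S$. Its gain is at most $2N$.

All three bounds are below $w-1$. So Greedy first replaces all the codewords.

The start rule then ends in $\diamond$ followed by a renamed copy of $S$. Outside this copy, no two of the new nonterminals are adjacent. Observation 2.3 gives $\mathrm{Gr}(S')\ge\mathrm{Gr}(S)$. ∎

### B.2 Proof of Lemma 4.2

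Prepend a new letter $\diamond$ to $S$, and number the letters $1,\dots,s$, including $\diamond$. Put $w=|S|+1$ and $L_i=(1000s)^i$. Encode letter $i$ by
$$U_i=1\,0^{L_i}\,1^{L_i}\,0.$$
Let $S'$ consist of the strings $(U_i0)^w(U_i1)^w$ for $i=1,\dots,s$, followed by the encoding of $\diamond S$. The bounds on length and grammar size are immediate. We show that Greedy first replaces $U_s,U_{s-1},\dots,U_1$, in this order.

Suppose $U_s,\dots,U_{i+1}$ have been replaced. Write $U=U_i$ and $L=L_i$. The lengths of its runs ensure that $U$ occurs only at its intended places. Let $n$ be their number, so that $2w\le n\le3w$ and
$$\mathrm{gain}(U)=(n-1)(2L+1).$$
Outside these copies, the grammar has at most $Lw/50+O(1)$ symbols. For large $w$, its total size is therefore at most $\mathrm{gain}(U)+Lw/10$.

Let $\gamma$ have gain at least $\mathrm{gain}(U)$, and fix $f(\gamma)$ non-overlapping occurrences of it. Since $\mathrm{gain}(\gamma)\le f(\gamma)|\gamma|-|\gamma|$, the length of $\gamma$ plus the number of uncovered symbols is at most $Lw/10$. We draw three conclusions.

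First, each of $T_0=(U0)^w$ and $T_1=(U1)^w$ contains a whole occurrence of $\gamma$. Otherwise most of that string would be uncovered.

Second, $\gamma$ contains both $0^{L/4}$ and $1^{L/4}$. If $\gamma$ consisted of one repeated bit, it would miss all runs of the other bit. If it contained both bits but not $0^{L/4}$, it would leave at least half of every run $0^L$ uncovered. The same applies to $1^{L/4}$.

Third, $\gamma$ is a substring of $U$. As a substring of $T_0$ with both long runs, it contains either $0^{L/4}1^{L/4}$ or $1^{L/4}\,001\,0^{L/4}$. The latter does not occur in $T_1$, so $\gamma$ contains the former. This aligns its occurrences in $T_0$ and $T_1$ at the center of a copy of $U$. The two strings differ at the bit between consecutive copies, so $\gamma$ cannot include that bit.

The string $0^{L/4}1^{L/4}$ occurs once in each copy of $U$, at most once in each earlier rule, and nowhere else. If $\gamma\ne U$, then for large $w$
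$$\mathrm{gain}(\gamma)\le(n+s-1)\cdot2L<(n-1)(2L+1),$$
a contradiction. Hence Greedy picks $U$.

After all $s$ steps, the start rule ends in a renamed copy of $\diamond S$. Outside this copy, every pair of adjacent symbols includes a bit. Observation 2.3, applied to the renamed $S$, gives $\mathrm{Gr}(S')\ge\mathrm{Gr}(S)$. ∎
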